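\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\mA}{\bm{A}}\newcommand{\mB}{\bm{B}}\newcommand{\mG}{\bm{G}}
\newcommand{\mI}{\mathbf{I}}\newcommand{\mJ}{\bm{J}}\newcommand{\mM}{\bm{M}}
\newcommand{\mN}{\bm{N}}\newcommand{\mP}{\bm{P}}\newcommand{\mQ}{\bm{Q}}
\newcommand{\mR}{\bm{R}}\newcommand{\mS}{\bm{S}}\newcommand{\mU}{\bm{U}}
\newcommand{\mV}{\bm{V}}\newcommand{\mX}{\bm{X}}
\newcommand{\mDelta}{\bm{\Delta}}\newcommand{\hA}{\widehat{\bm{A}}}
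\newcommand{\vb}{\bm{b}}\newcommand{\vd}{\bm{d}}\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}\newcommand{\vr}{\bm{r}}\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}\newcommand{\vw}{\bm{w}}\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}\newcommand{\vz}{\bm{z}}
\newcommand{\tx}{\widetilde{\bm{x}}}

\title{From null vectors to smoothed hardness:\\ A short proof by deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derezi\'nski, Mahoney, Meyer, and Musco recently proved that no oblivious random
perturbation makes linear systems easy: solving the perturbed $n\times n$ system
still takes $\Omega(n)$ matrix-vector products. We give a short, elementary proof.
The solution is the null vector of a shifted $(n-1)\times n$ Gaussian matrix, and
one query reduces the search for this vector to the same problem in one dimension
fewer. The resulting recurrence shows that after $t$ products, the expected squared
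cosine between the output and the solution is $\mathcal O((t+1)/n)$. The argument
needs no singular value estimates for the inverse and no trace estimation. It also
strengthens the theorem, which now holds for every nonzero right-hand side, every
constant success probability, and every constant relative error below one.
Separately, we give a short proof of the same authors' lower bound against
deterministic backward error solvers.
\end{abstract}

\section{Introduction}

\emph{Smoothed analysis} measures the cost of an algorithm after noise has been
added to its input \cite{ST04,SST06}. For a linear system $\mA\vx=\vb$, it suggests
a way to obtain small \emph{backward error}: draw a small matrix $\mDelta$ without
looking at $\mA$, and then solve the system with matrix $\mA+\mDelta$.

Derezi\'nski, Mahoney, Meyer, and Musco \cite{DMMM26} showed that this strategy
fails when cost is counted in matrix-vector products (matvecs). Whatever the
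distribution of $\mDelta$, the perturbed system requires $\Omega(n)$ matvecs. In
contrast, $\mathcal O(\log(n)/\eps)$ matvecs give backward error $\eps$ when the
perturbation may depend on the input \cite{DNR26}.

Their proof is indirect. It runs the solver on many random right-hand sides to
estimate the Frobenius norm of the inverse, and then shows that this norm is hard
to estimate. The second step combines a hidden Gaussian block, a Schur complement
argument, a tail bound from \cite{SST06}, and a new estimate on the smallest
singular value of a shifted Gaussian matrix. Can one see directly why a single
solution vector stays hidden from the algorithm?

\section{Our Contributions}

We answer this question by tracking one quantity, the angle between the output and
the solution.

\subsection{Contribution 1: A short proof of smoothed hardness}

\begin{theorem}[Few matvecs reveal little about the solution]\label{thm:gaussian}
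Fix $\gamma\in(0,1)$ and a nonzero $\vb\in\R^n$. Let $\mA\in\R^{n\times n}$ have iid
$\mathcal N(0,1)$ entries, and let $\mDelta$ be independent of $\mA$ with
$\norm{\mDelta}\le\gamma\sqrt n$. Put $\hA=\mA+\mDelta$ and $\vx=\hA^{-1}\vb$. If a
randomized algorithm, which may know $\mDelta$, makes at most $t$ matvecs with $\hA$
or $\hA^\top$ and returns $\tx$, then
\[
  \E\bigl[\cos^2\angle(\tx,\vx)\bigr]\le\frac{2t+5}{(1-\gamma)^2\,n}.
\]
Consequently, for every $\eps\in(0,1)$,
\[
  \Prob\bigl[\norm{\tx-\vx}\le\eps\norm{\vx}\bigr]
  \le\frac{2t+5}{(1-\eps^2)(1-\gamma)^2\,n}.
\]
\end{theorem}

For $\gamma=1/3$ and $\eps=1/20$, the last bound is at most $(5t+12)/n$, which gives
\cite[Thm.~4.1]{DMMM26}. The proof there needs a success probability close to one,
whereas any positive constant suffices here. The range $\gamma<1$ cannot be extended
to any $\gamma>1$ (Section~\ref{sec:sharp}). Rescaling gives the main theorem of that
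paper, \cite[Thm.~2.1]{DMMM26}, with explicit constants.

\begin{theorem}[Oblivious perturbations leave linear systems hard]\label{thm:main}
Fix $p,\eps\in(0,1)$, a nonzero $\vb\in\R^n$, and any distribution over matrices
$\mDelta\in\R^{n\times n}$ with $\norm{\mDelta}\le1/9$. Suppose that an algorithm
makes at most $t$ matvecs with $\hA=\mA+\mDelta$ or $\hA^\top$, and that for every
$\mA$ with $\norm{\mA}\le1$ its output satisfies
$\norm{\tx-\hA^{-1}\vb}\le\eps\norm{\hA^{-1}\vb}$ with probability at least $p$. Then
\[
  2t+5\ \ge\ p(1-\eps^2)\,n/7 .
\]
For $p=2/3$ and $\eps=1/20$, we have $t\ge n/75$ in every dimension $n$.
\end{theorem}

\paragraph{Earlier work.}
Our deflation step is one step of Golub--Kahan bidiagonalization \cite{GK65}, whose
effect on Gaussian matrices is classical \cite{Sil85}. Braverman, Hazan, Simchowitz,
and Woodworth \cite{BHSW20} proved query lower bounds by exhibiting a fresh random
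block that survives adaptive queries. Wu and Fang \cite{WF26} did so for two-sided
queries to an unshifted Gaussian matrix. Both papers reach linear systems through
spectral estimation. Shamir \cite{Sha26} gave a short proof of the condition number
lower bound of \cite{DEM26}, but it treats unperturbed systems in dimension of order
$t^2$.

Two earlier arguments are closest to ours. First, Wu et al.\
\cite[Lem.~5.2]{WZZ26} add up, query by query, the overlap with the null space of a
Wishart matrix. Their oracle is symmetric and has no shift. Second, our
Lemma~\ref{lem:zero}, on algorithms that make no queries, is a variant of
\cite[Lem.~5.7]{DMMM26}, and its induction on the dimension is taken from there. We
prove it in full, without Anderson's inequality. In \cite{DMMM26}, that lemma is one
ingredient of a singular value estimate. Our contribution is to show that the whole
lower bound follows from it through a one-step recurrence.

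\subsection{Contribution 2: A short proof of deterministic hardness}

The other $\Omega(n)$ bound of \cite{DMMM26} is proved there by a reduction to Krylov
methods, followed by polynomial inapproximability. A single Jordan block can replace
both steps. This result is independent of the two theorems above.

\begin{theorem}[A Jordan block defeats deterministic solvers]\label{thm:det}
Fix $\eps\in(0,1/2]$, a nonzero $\vb\in\R^n$, and an integer $m\le n$. Put
$\delta=(1-\eps)/(1+\eps)$. For every deterministic algorithm that makes at most
$t<(m-1)/2$ matvecs, there is an invertible $\mA\in\R^{n\times n}$ with condition
number at most $\delta^{-m}/\eps$ on which the output has backward error greater
than $\eps$.
\end{theorem}

Taking $\eps=1/2$ and $m=n$ gives \cite[Thm.~2.2]{DMMM26}. We do not revisit the
results of that paper on symmetric systems.

\section{Preliminaries}

A matvec with $\mM$ is a \emph{right query} $\vv\mapsto\mM\vv$ or a \emph{left query}
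$\vy\mapsto\mM^\top\vy$. Queries may be adaptive. Without loss of generality they are
unit vectors, and an algorithm uses its full budget. Algorithms are measurable, and
orthonormal bases are completed by a fixed measurable rule. The perturbation and the
algorithm's random seed are jointly independent of $\mA$. We set
$\cos\angle(\bm0,\vx)=0$. A vector $\tx$ has backward error at most $\eps$ if
$(\mA+\bm E)\tx=\vb$ for some $\bm E$ with $\norm{\bm E}\le\eps\norm{\mA}$.

We use two standard facts. First, $\E[1/\chi_k^2]=1/(k-2)$ for $k\ge3$. Second, an
$n\times n$ matrix $\mG$ with iid $\mathcal N(0,1)$ entries satisfies
$\Prob[\norm{\mG}>3\sqrt n]\le e^{-n/2}$ \cite[Thm.~II.13]{DS01}. The second fact
serves only to normalize the input in Theorem~\ref{thm:main}.

\section{Technical overview}

Projecting $\vb$ out of the equation $\hA\vx=\vb$ shows that $\vx$ spans the kernel of
an $(n-1)\times n$ matrix. This matrix is a Gaussian plus a shift of norm at most
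$\gamma\sqrt n$. Let $f(m,t)$ be the best expected squared overlap with the null
vector that $t$ queries can achieve on such a matrix with $m$ columns.

After one query, we rotate the query and its response onto the first coordinate
axes, and then delete the first row and column. What remains is a matrix of the same
kind, because taking a submatrix cannot increase the norm of the shift. This one
operation gives two inequalities:
\[
  f(m,t)\le f(m,0)+f(m-1,t-1)
  \qquad\text{and}\qquad
  f(m,0)\le\frac{1+\gamma^2n\,f(m-1,0)}{m-4}.
\]
The second shows that a blind guess has overlap $\mathcal O(1/n)$. The first shows
that each query is worth at most one more blind guess.

\section{Hardness of smoothed analysis}

Throughout this section, $n$ and $\gamma\in(0,1)$ are fixed.

\begin{definition}[Shifted Gaussians and the null vector problem]
A random matrix or vector is a \emph{shifted Gaussian} if it has independent
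Gaussian entries of variance one, and its mean has operator norm at most
$\gamma\sqrt n$. An $(m-1)\times m$ shifted Gaussian $\mB$ almost surely has a unit
null vector $\vu$ that is unique up to sign. For $m\ge2$, define
\[
  f(m,t)=\sup\,\E\bigl[\ip{\vz}{\vu}^2\bigr]\le1 .
\]
The supremum is over all such $\mB$ and all deterministic algorithms that make $t$
matvecs with $\mB$ and output a unit vector $\vz$. In particular, the algorithm may
depend on the mean of $\mB$.
\end{definition}

If $\mM$ is a shifted Gaussian, then so is $\mM^\top$. By rotational invariance, so
is $\mP^\top\mM\mQ$ for any fixed $\mP$ and $\mQ$ with orthonormal columns.

\begin{lemma}[Deflation]\label{lem:deflate}
Let $\mM$ be a shifted Gaussian with at least two rows and two columns, and let
$\mS=[\vv~\mV]$ be a fixed orthogonal matrix. There is an orthogonal matrix $\mR$,
determined by $\mM\vv$, such that
\[
  \mR^\top\mM\mS=\bmat{\norm{\mM\vv}&\vr^\top\\ \bm0&\mM'} .
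\]
Conditioned on $\mM\vv$, the blocks $\vr$ and $\mM'$ are independent shifted
Gaussians.
\end{lemma}

\begin{proof}
Let $\mR$ have first column $\mM\vv/\norm{\mM\vv}$. The blocks $\mM\vv$ and $\mM\mV$
are independent. Conditioned on $\mM\vv$, the matrix $\mR$ is fixed, so
$\mR^\top\mM\mV$ is a shifted Gaussian. Its first row is $\vr^\top$, and its other
rows form $\mM'$.
\end{proof}

\paragraph{The effect on the null vector.}
Let $\mB$ be an $(m-1)\times m$ shifted Gaussian with $m\ge3$, and make one fixed
query. For a right query $\vv$, apply Lemma~\ref{lem:deflate} to $\mB$. For a left
query, apply it to $\mB^\top$ and transpose. We obtain orthogonal matrices
$\mR,\mS$ and a number $\alpha>0$, all determined by the response, such that
\begin{equation}\label{eq:blocks}
  \mR^\top\mB\mS=\bmat{\alpha&\vr^\top\\ \bm0&\mB'}\quad\text{(right query)},
  \qquad
  \mR^\top\mB\mS=\bmat{\alpha&\bm0\\ \vr&\mB'}\quad\text{(left query)}.
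\end{equation}
Conditioned on the response, $\vr$ and $\mB'$ are independent shifted Gaussians, and
$\mB'$ has size $(m-2)\times(m-1)$. Let $\vu$ and $\vu'$ be the unit null vectors of
$\mB$ and $\mB'$, and write $\mS^\top\vu=(\xi,\vw)$ with $\xi\in\R$. The first row of
\eqref{eq:blocks} gives
\begin{equation}\label{eq:xi}
  \xi=\ip{\vv}{\vu}=-\ip{\vr}{\vw}/\alpha\quad\text{(right query)},
  \qquad
  \xi=0\quad\text{(left query)}.
\end{equation}
In both cases the remaining rows then give $\mB'\vw=\bm0$, so
\begin{equation}\label{eq:w}
  \vw=\tau\vu'\quad\text{for some }|\tau|\le1 .
\end{equation}

\begin{lemma}[A query is worth one guess]\label{lem:query}
For $m\ge3$ and $t\ge1$, we have $f(m,t)\le f(m,0)+f(m-1,t-1)$.
\end{lemma}

\begin{proof}
The first query of a deterministic algorithm is fixed, so we may deflate along it.
By \eqref{eq:xi}, we have $\E[\xi^2]\le f(m,0)$. Write the output $\vz$ as
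$\mS^\top\vz=(\cos\theta,\ \sin\theta\cdot\vz')$ with $\vz'$ a unit vector. By
Cauchy--Schwarz and \eqref{eq:w},
\[
  \ip{\vz}{\vu}^2=\bigl(\xi\cos\theta+\ip{\vz'}{\vw}\sin\theta\bigr)^2
  \le\xi^2+\ip{\vz'}{\vu'}^2 .
\]
Now condition on the first response and on $\vr$. Then $\mB'$ is a shifted Gaussian,
and $\mR$, $\mS$, $\alpha$, and $\vr$ are fixed. By \eqref{eq:blocks}, each later
matvec with $\mB$ can be computed from one matvec with $\mB'$. Thus $\vz'$ is the
output of a deterministic algorithm that makes $t-1$ matvecs with $\mB'$, and the
conditional expectation of $\ip{\vz'}{\vu'}^2$ is at most $f(m-1,t-1)$.
\end{proof}

\begin{lemma}[A guess is worth little]\label{lem:zero}
Let $D_m=m-4-\gamma n$. If $D_m>0$, then $f(m,0)\le\dfrac1{(1-\gamma)D_m}$.
\end{lemma}

\begin{proof}
Note that $m\ge5$. An algorithm with no queries outputs a fixed unit vector $\vv$.
Deflate along the right query $\vv$. By \eqref{eq:xi} and \eqref{eq:w},
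\[
  \ip{\vv}{\vu}^2\le\ip{\vr}{\vu'}^2/\alpha^2,\qquad\text{where }\alpha=\norm{\mB\vv}.
\]
Conditioned on $\mB\vv$, we have $\vr=\vg+\vd$, where $\vg$ is a standard Gaussian
vector independent of $\mB'$, and $\vd$ is fixed with $\norm{\vd}\le\gamma\sqrt n$.
Therefore
\[
  \E\bigl[\ip{\vr}{\vu'}^2\bigm|\mB\vv\bigr]
  =1+\E\bigl[\ip{\vd}{\vu'}^2\bigm|\mB\vv\bigr]
  \le1+\gamma^2n\,f(m-1,0).
\]
Project $\mB\vv\in\R^{m-1}$ onto an $(m-2)$-dimensional subspace orthogonal to its
mean. The result is a standard Gaussian vector of length at most $\alpha$, so
$\E[\alpha^{-2}]\le\E[1/\chi^2_{m-2}]=1/(m-4)$. Hence
\[
  f(m,0)\le\frac{1+\gamma^2n\,f(m-1,0)}{m-4}.
\]
We finish by induction on $m$. If $(1-\gamma)D_m\le1$, the claim follows from
$f\le1$; this covers the smallest $m$ with $D_m>0$. Otherwise
$D_{m-1}=D_m-1>\gamma D_m>0$, and the induction hypothesis gives
\[
  f(m,0)\le\frac1{m-4}\left(1+\frac{\gamma n}{(1-\gamma)D_m}\right)
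  \le\frac{D_m+\gamma n}{(m-4)(1-\gamma)D_m}
  =\frac1{(1-\gamma)D_m}.\qedhere
\]
\end{proof}

The two lemmas give the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
We may assume that $D_{n-t}=(1-\gamma)n-(t+4)$ is positive, since otherwise the
claimed bound exceeds one. Let the columns of $\mP\in\R^{n\times(n-1)}$ be an
orthonormal basis of $\vb^\perp$, and write
\[
  \hA=\frac{\vb\vh^\top}{\norm{\vb}^2}+\mP\mB,
  \qquad\text{where }\vh=\hA^\top\vb\text{ and }\mB=\mP^\top\hA .
\]
Condition on $\mDelta$, the random seed, and $\vh$. Then $\mB$ is an
$(n-1)\times n$ shifted Gaussian, the algorithm is deterministic, and each matvec
with $\hA$ can be computed from one matvec with $\mB$. Moreover,
$\mB\vx=\mP^\top\vb=\bm0$. So $\rho=\E[\cos^2\angle(\tx,\vx)]$ is at most $f(n,t)$,
and Lemmas~\ref{lem:query} and~\ref{lem:zero} give
\[
  \rho\le\sum_{m=n-t}^{n}f(m,0)\le\frac{t+1}{(1-\gamma)\bigl((1-\gamma)n-(t+4)\bigr)} .
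\]
Clearing the denominator and using $\rho\le1$, we get
$\rho(1-\gamma)^2n\le(t+1)+(t+4)$, which is the first claim. If
$\norm{\tx-\vx}\le\eps\norm{\vx}$, then $\sin^2\angle(\tx,\vx)\le\eps^2$. The second
claim therefore follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mA=\mG/(3\sqrt n)$, where $\mG$ has iid $\mathcal N(0,1)$ entries. Then
$\norm{\mA}\le1$ with probability at least $1-e^{-n/2}\ge1/3$. So the algorithm,
stopped after $t$ matvecs if necessary, succeeds with probability at least $p/3$.
Since $3\sqrt n\,\hA=\mG+3\sqrt n\,\mDelta$ and
$\norm{3\sqrt n\,\mDelta}\le\sqrt n/3$, Theorem~\ref{thm:gaussian} applies with
$\gamma=1/3$. It gives $2t+5\ge\frac4{27}\,p(1-\eps^2)n\ge p(1-\eps^2)n/7$.

For $p=2/3$ and $\eps=1/20$, at least one query is needed. Indeed, when
$\mA=\pm\mI$, every acceptable output lies within $\norm{\vb}/5$ of $\pm\vb$, and
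these two balls are disjoint. Hence $7t\ge2t+5$, which yields $t\ge n/75$.
\end{proof}

\subsection{The size of the perturbation is sharp}\label{sec:sharp}

This remark is not used in any proof. Fix $\gamma>1$, let $\mA$ be Gaussian, and take
$\mDelta=\gamma\sqrt n\,\mI$. Then $\hA=\gamma\sqrt n\,(\mI-\mX)$ with
$\mX=-\mA/(\gamma\sqrt n)$. Using $k-1$ matvecs, we can form
\[
  \tx=\frac1{\gamma\sqrt n}\sum_{j=0}^{k-1}\mX^j\vb=(\mI-\mX^k)\vx .
\]
Bai and Yin \cite{BY86} proved that $\limsup_{n}\norm{(\mA/\sqrt n)^k}\le k+1$ almost
surely for each fixed $k$. So the relative error is at most $(k+2)\gamma^{-k}$ with
probability tending to one. Thus any fixed accuracy is reached with a number of
matvecs that does not depend on $n$.

\section{Hardness for deterministic algorithms}

The proof uses a resisting oracle along a chain of coordinates, a classical device in
convex optimization \cite{NY83,Nes04}.

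\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\mN$ be the $m\times m$ matrix with ones just below the diagonal and zeros
elsewhere, and let $\mJ=\operatorname{diag}(\delta\mI_m+\mN,\ \mI_{n-m})$. Then
$\norm{\mJ}\le1+\delta$ and
$\norm{\mJ^{-1}}\le\sum_{j=1}^m\delta^{-j}\le\delta^{-m}/(1-\delta)$. Since
$(1-\delta)/(1+\delta)=\eps$, the condition number of $\mJ$ is at most
$\delta^{-m}/\eps$. We take $\mA=\mU\mJ\mV^\top$ for orthogonal matrices $\mU$ and
$\mV$, whose columns $\vu_i$ and $\vv_i$ are chosen as the algorithm runs. With
$\vv_0=\bm0$,
\begin{equation}\label{eq:chain}
  \mA\vv_i=\delta\vu_i+\vu_{i+1}
  \quad\text{and}\quad
  \mA^\top\vu_i=\delta\vv_i+\vv_{i-1}
  \qquad\text{for }i<m .
\end{equation}

Start with $\vu_1=\vb/\norm{\vb}$. Suppose that after $j<t$ queries we have fixed
$\vu_1,\dots,\vu_{2j+1}$ and $\vv_1,\dots,\vv_{2j}$. If the next query is a right
query, choose $\vv_{2j+1}$ so that the query lies in the span of
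$\vv_1,\dots,\vv_{2j+1}$. If it is a left query, choose $\vu_{2j+2}$ so that it lies
in the span of $\vu_1,\dots,\vu_{2j+2}$. Extend the two orthonormal lists arbitrarily
up to $\vu_{2j+3}$ and $\vv_{2j+2}$. The response is now determined by
\eqref{eq:chain}, whatever columns are chosen later.

When the algorithm returns $\tx$, choose $\vv_{2t+1}$ so that
$\tx=\sum_{i\le2t+1}c_i\vv_i$, and complete $\mU$ and $\mV$. Being deterministic, the
algorithm returns this same $\tx$ when run on $\mA$. Since $2t+1<m$,
\[
  \mA\tx-\vb=\Bigl(\sum_ic_i\vu_{i+1}-\norm{\vb}\,\vu_1\Bigr)+\delta\sum_ic_i\vu_i .
\]
The first term has norm $(\norm{\tx}^2+\norm{\vb}^2)^{1/2}>\norm{\tx}$, and the second
has norm $\delta\norm{\tx}$. Therefore
\[
  \norm{\mA\tx-\vb}>(1-\delta)\norm{\tx}=\eps(1+\delta)\norm{\tx}\ge\eps\norm{\mA}\norm{\tx}.
\]
So no $\bm E$ with $\norm{\bm E}\le\eps\norm{\mA}$ satisfies $(\mA+\bm E)\tx=\vb$.
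\end{proof}

\subsection*{AI Disclosure}
This paper, including its proofs, was written by an AI model.

\end{document}
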